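\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\co}{\colon\thinspace}
\newcommand{\dual}{\mathcal{D}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Courcelle's theorem with rational homology]{Courcelle's theorem for triangulations, with rational homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burton and Downey proved that decision, optimisation and evaluation problems written in monadic second-order logic can be solved in linear time on triangulations of fixed dimension and bounded dual treewidth. We extend all three parts of their theorem to a strictly stronger language. It can bound and minimise the rational Betti numbers of variable subcomplexes, and it can weight subcomplexes by torsion and by Laplacian determinants.

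We also classify the quantifier prefixes that may stand above an upper bound on a Betti number. Existential quantifiers give linear time. One universal quantifier over faces gives polynomial time, but can be W[1]-hard. Two of these, or one universal quantifier over sets, can give NP-hardness or coNP-hardness at constant treewidth. Applications include finding embedded 3-manifolds of least first Betti number in a 4-dimensional triangulation, and computing with simplicial spanning trees under logical constraints.
\end{abstract}

\maketitle

\section{Introduction}

Many hard problems become easy on inputs of small treewidth. Courcelle's theorem \cite{courcelle90} explains much of this: each property of graphs that can be written in monadic second-order (MSO) logic can be tested in linear time once the treewidth is bounded. There are companion results for optimisation \cite{arnborg91} and for weighted counting \cite{cmr01}. Burton and Downey \cite{bd17} carried all three results over to triangulations of any fixed dimension, with the treewidth of the dual graph as the parameter.

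Since then, the running time in Courcelle's theorem has been sharpened \cite{kls26,lpsxz26}, and its logic has been extended by optimality predicates \cite{gima26} and by metric notions \cite{cos26}. On the topological side there are now dedicated treewidth algorithms for optimal chains modulo~2 \cite{black21,blaser20}, for finding surfaces \cite{bbnv22} and for Morse matchings \cite{philip26}. To our knowledge, no metatheorem covers the \emph{rational homology} of the subcomplexes over which a problem ranges.

The choice of coefficients matters here. A chain over a fixed finite field is a partition of the faces into boundedly many sets, so MSO logic with modular counting can describe homology over that field. Over $\Q$, a piece of a triangulation can behave in infinitely many ways along a boundary of fixed size, and so the finite automata behind Courcelle's theorem are not available. The same contrast is known for matroids. Hlin\v{e}n\'y proved a Courcelle-type theorem over finite fields \cite{hlineny06}, and showed that over $\Q$ an MSO property can be coNP-hard at branch-width three \cite{hlineny07}.

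Our main result (Theorem~\ref{t-main}) is that a large part of rational homology can nevertheless be added to the Burton--Downey theorem, with the same hypotheses and the same linear number of operations. Formulae may contain upper bounds on the Betti numbers of MSO-definable pairs of subcomplexes. Objective functions may contain Betti numbers with non-negative coefficients, and sums may be weighted by torsion and by Laplacian determinants. In polynomial time we can also place a universal quantifier over faces above the Betti bounds, which captures conditions such as being Cohen--Macaulay.

Section~\ref{s-sharp} shows that the extension is proper, already for closed 3-manifolds of dual treewidth one (Theorem~\ref{t-strict}). It also shows that our restrictions are needed. Lower bounds on Betti numbers, negative coefficients, and vanishing of integral homology each lead to NP-hardness at constant treewidth (Theorem~\ref{t-hard}), and we classify all quantifier prefixes (Corollary~\ref{c-prefix}). Applications follow in Section~\ref{s-app}.

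The proof has two stages. In Section~\ref{s-networks} we replace the states of an automaton by integer vectors of bounded dimension, and in Section~\ref{s-meta} we encode homology by such vectors. Several ingredients are borrowed. Our networks are a non-uniform version of weighted tree automata \cite{berstel82}. Pruning partial solutions to a cheapest basis is the rank-based method of Bodlaender, Cygan, Kratsch and Nederlof \cite{bckn15}; see also \cite{flps16}. Determinants are handled along tree decompositions in \cite{bckn15,cmr01}, and anticommuting variables are used in this setting in \cite{wlodarczyk19}. The evaluation part of our theorem is the closest to that work. The universal quantifier needs a further idea, since products over all elements are in general beyond weighted automata \cite{droste07}. We show that such products are still linear in a signature of polynomial length.

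We stress that the improvement lies in the class of problems, and not in the parameter or the constants. Our hardness results use triangulations with marked faces, in the general sense of \cite{bd17}; we do not claim them for manifolds.

\section{Preliminaries}

\subsection{Treewidth}

Graphs have \emph{nodes} and \emph{arcs}, whereas triangulations have vertices and edges. A \emph{tree decomposition} of a graph with node set $V$ is a tree with a \emph{bag} $B_\tau \subseteq V$ at each of its nodes $\tau$. The ends of each arc must share a bag, and the bags containing any given $v \in V$ must form a non-empty subtree. The \emph{width} is $\max|B_\tau|-1$, and the \emph{treewidth} $\tw$ is the least possible width.

A rooted decomposition is \emph{nice} if the root and the leaves have empty bags, and each non-leaf node $\tau$ is one of the following:
\begin{itemize}
\item an \emph{introduce node}, with one child $\sigma$ and $B_\tau = B_\sigma \sqcup \{v\}$;
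\item a \emph{forget node}, with one child $\sigma$ and $B_\sigma = B_\tau \sqcup \{v\}$;
\item a \emph{join node}, with two children $\sigma,\sigma'$ and $B_\tau=B_\sigma=B_{\sigma'}$.
\end{itemize}
Each $v \in V$ is forgotten exactly once. We write $V_\tau$ for the set of elements forgotten at or below $\tau$. These elements occur only in bags strictly below $\tau$, and all bags below $\tau$ are contained in $V_\tau \cup B_\tau$.

\begin{theorem}[Bodlaender \cite{bodlaender96}, Kloks \cite{kloks94}] \label{t-decomp}
For fixed $k$, a nice tree decomposition of width $\leq k$ with $O(|V|)$ nodes can be found in time $O(|V|)$ for any simple graph of treewidth $\leq k$.
\end{theorem}

\subsection{Monadic second-order logic}

A \emph{structure} is a finite set $V$ with a fixed list of unary and binary relations. MSO formulae are built from these relations, equality and membership, using boolean operations and quantifiers over elements and subsets of $V$. Lower-case variables denote elements and upper-case variables denote sets. We write $[\phi]$ for the function that is $1$ where $\phi$ holds and $0$ elsewhere.

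We may give names to a bounded number of elements. The \emph{$q$-type} of a structure records which MSO sentences of quantifier depth $\leq q$ it satisfies, where sentences may use the names. We need the following standard composition theorem.

\begin{theorem}[see \cite{ce12,makowsky04}] \label{t-types}
For fixed $q$ and fixed lists of relations and names, there are finitely many $q$-types. For each of the following operations, the $q$-type of the result is a computable function of the $q$-types of the operands: gluing two structures by identifying elements with equal names; adding a named element to a unary relation; and deleting or permuting names.
\end{theorem}

\subsection{Triangulations}

We use the definitions of \cite{bd17}. A \emph{$d$-dimensional triangulation} $\tri$ is made from $|\tri| \geq 1$ copies of the $d$-simplex, each with vertices labelled $0,\ldots,d$, by affinely gluing some disjoint pairs of distinct facets. Its \emph{faces} are the resulting classes of faces of these simplices, in dimensions $0,\ldots,d$. The \emph{dual graph} $\dual(\tri)$ has a node for each simplex and an arc for each gluing, and we call $\tw(\dual(\tri))$ the \emph{dual treewidth}.

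We view $\tri$ as a structure on its set of faces. There is a unary relation for each dimension, and a binary relation for being a subface. After labelling the vertices of each face, there are also the relations $f \leq_{\pi_0\ldots\pi_i} s$ of \cite{bd17}. These state that the $i$-face $f$ occurs in the simplex $s$ with its vertices at $\pi_0,\ldots,\pi_i$.

An MSO formula $\phi(A_1,\ldots,A_t)$ gives rise to two kinds of problem. A \emph{restricted MSO extremum problem} minimises a fixed rational linear function of $|A_1|,\ldots,|A_t|$ over the solutions $A=(A_1,\ldots,A_t)$ of $\phi$. An \emph{MSO evaluation problem} takes as input weights $w_1,\ldots,w_t$ on the faces, with values in a commutative ring $R$, and sums either
\begin{equation} \label{e-weights}
W^+(A) = \sum_{l=1}^t \sum_{f \in A_l} w_l(f)
\qquad\text{or}\qquad
W^\times(A) = \prod_{l=1}^t \prod_{f \in A_l} w_l(f)
\end{equation}
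over these solutions. Under the \emph{uniform cost measure}, each arithmetic operation takes constant time. The theorem that we extend is the following.

\begin{theorem}[Burton and Downey \cite{bd17}] \label{t-bd}
On triangulations of fixed dimension and bounded dual treewidth, each MSO sentence can be tested in time $O(|\tri|)$. Under the uniform cost measure, the same bound holds for each restricted MSO extremum problem and each MSO evaluation problem.
\end{theorem}

\subsection{Homology} \label{s-homology}

A \emph{subcomplex} is a set of faces that is closed under taking subfaces. We call $\tri$ \emph{valid} if the gluings identify no face with itself by a non-trivial permutation. A valid triangulation has the usual cellular chain complex over $\Z$.

In general, call a face \emph{reversed} if it is identified with itself by an odd permutation. Setting the reversed faces to zero in the simplicial boundary formula gives a chain complex that computes the rational homology of $\tri$ and of its pairs of subcomplexes. This is the cellular chain complex of $\tri$ as a symmetric $\Delta$-complex \cite[Section~3]{cgp21}. The coefficient $[f:g]$ of $g$ in the boundary of $f$ is an integer of absolute value at most $d+1$.

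For subcomplexes $X$ and $Y$, let $O=O(X,Y)$ be the set of non-reversed faces in $X \setminus Y$, and let $O_i$ be the set of $i$-faces in $O$. The pair $(X,X \cap Y)$ has boundary matrices $\partial_i$, with rows indexed by $O_{i-1}$ and columns by $O_i$. We put
\begin{align*}
\beta_i(X,Y) &= \dim H_i(X,X\cap Y;\Q), \\
L_i(X,Y) &= \partial_i^{T}\partial_i + \partial_{i+1}\partial_{i+1}^{T}, \\
\tor_i(X,Y) &= (\det \partial_i)^2,
\end{align*}
and $\beta_i(X)=\beta_i(X,\emptyset)$. Throughout, a non-square matrix has determinant $0$, and the $0 \times 0$ matrix has determinant $1$.

The matrix $L_i$ is the \emph{combinatorial Laplacian}. To interpret $\tor_i$, suppose that $\tri$ is valid and that $X \setminus Y$ has faces only in dimensions $i-1$ and $i$. Then $\tor_i(X,Y)$ equals $|H_{i-1}(X,X\cap Y;\Z)|^2$ if the pair is rationally acyclic, and $0$ otherwise.

\section{Networks} \label{s-networks}

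This section involves no topology. The input is a structure on a set $V$ of size $N \geq 1$, together with an integer matrix $\Gamma$ whose rows and columns are indexed by $V$. Its \emph{graph} joins distinct $v,w \in V$ whenever some binary relation holds between them, or one of $\Gamma_{vw},\Gamma_{wv}$ is non-zero.

We assume that the entries of $\Gamma$ are bounded. We are also given a nice tree decomposition of the graph, of width $\leq k$ and with $O(N)$ nodes, along with the restriction of the input to each bag. Constants may depend on $k$, on the bound for $\Gamma$, and on the formulae involved.

\subsection{Networks for formulae and minors}

We identify a tuple $A$ of $t$ subsets of $V$ with a map $A \co V \to \Sigma$, where $\Sigma=\{0,1\}^t$.

\begin{defn}
A \emph{network} of dimension $D$ consists of:
\begin{itemize}
\item a vector in $\Z^D$ for each leaf;
\item a linear map $\Z^D \to \Z^D$ for each introduce node;
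\item a linear map $M_{v,a} \co \Z^D \to \Z^D$ for each $v \in V$ and $a \in \Sigma$;
\item a bilinear map $\Z^D \times \Z^D \to \Z^D$ for each join node;
\item a linear output map $\Z^D \to \Z$.
\end{itemize}
Given $\alpha \co V_\tau \to \Sigma$, we obtain a vector $u_\tau(\alpha)$ by applying these maps from the leaves up to $\tau$, using $M_{v,\alpha(v)}$ at the node that forgets $v$. The network \emph{computes} the function $f \co \Sigma^V \to \Z$ obtained by applying the output map at the root.

A function $f$, defined for each input, is \emph{tame} if in time $O(N)$ we can build a network that computes $f$ and has bounded dimension and bounded coefficients.
\end{defn}

We note two consequences of the definition. First, fix a node $\tau$ and a map $\gamma \co V \setminus V_\tau \to \Sigma$. At each join node above $\tau$, the other argument depends only on $\gamma$. Hence there is a linear functional $\ell_\gamma$ with
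\begin{equation} \label{e-linear}
f(\alpha \cup \gamma) = \ell_\gamma(u_\tau(\alpha))
\quad\text{for all } \alpha \co V_\tau \to \Sigma .
\end{equation}
Second, if $c \geq 1$ bounds the coefficients and the subtree at $\tau$ has $n$ nodes, then by induction the entries of $u_\tau(\alpha)$ have absolute value at most $(cD^2)^n$. For a tame function they therefore have $O(N)$ bits.

\begin{lemma} \label{l-closure}
Sums and products of two tame functions are tame. If $f(A,S)$ is tame then so is $\sum_{S \subseteq V} f(A,S)$.
\end{lemma}

\begin{proof}
A network can ignore an argument, so we may assume that the two functions have the same arguments. For their sum, take the direct sum of the two networks at each node. For their product, take the tensor product. To sum over $S$, use the maps $M_{v,(a,0)}+M_{v,(a,1)}$; by multilinearity, the new vector at $\tau$ is $\sum_{S \subseteq V_\tau} u_\tau(\alpha,S)$.
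\end{proof}

\begin{lemma} \label{l-mso}
For each MSO formula $\phi(A_1,\ldots,A_t)$, the function $[\phi]$ is tame.
\end{lemma}

\begin{proof}
Let $q$ be the quantifier depth of $\phi$. Given $\alpha \co V_\tau \to \Sigma$, take the structure induced on $V_\tau \cup B_\tau$, name the elements of $B_\tau$, and add the $t$ subsets of $V_\tau$ given by $\alpha$ as unary relations. By Theorem~\ref{t-types}, its $q$-type can be computed from the types at the children, the structure on the bag, and the letter $\alpha(v)$ if $\tau$ forgets $v$. Take one basis vector for each $q$-type, and extend these rules linearly or bilinearly. The output map sends a type to $1$ if it satisfies $\phi$, and to $0$ otherwise.
\end{proof}

For $P,C \subseteq V$, let $\Gamma[P,C]$ denote the submatrix with rows $P$ and columns $C$.

\begin{lemma} \label{l-minor}
The function $\mu(P,C) = (\det \Gamma[P,C])^2$ is tame.
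\end{lemma}

\begin{proof}
By Lemma~\ref{l-closure} it suffices to compute $\pm\det\Gamma[P,C]$, where the sign may depend on $P$ and $C$. We work in the exterior algebra over $\Z$ with generators $\xi_v,\eta_v$ for $v \in V$. Put
\[ E = \prod_{(v,w) \in V \times V} (1+\Gamma_{vw}\,\xi_v\eta_w). \]
The factors have even degree, so they are central. By the Leibniz formula, the coefficient of $\prod_{v \in P}\xi_v \prod_{w \in C}\eta_w$ in $E$ is $\pm\det\Gamma[P,C]$.

For a generator $\theta$, each element $x$ can be written uniquely as $x_0+\theta x_1$, where $x_0$ and $x_1$ do not involve $\theta$. Put $\rho_\theta^0(x)=x_0$ and $\rho_\theta^1(x)=x_1$. Then
\begin{equation} \label{e-pull}
\rho_\theta^j(xy) = \rho_\theta^j(x)\,y
\quad\text{whenever $y$ does not involve $\theta$.}
\end{equation}
Let $\rho_v = \rho_{\eta_v}^{[v \in C]} \rho_{\xi_v}^{[v \in P]}$. Applying all of the maps $\rho_v$ to $E$, in any order, extracts the required coefficient up to sign.

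If $\Gamma_{vw} \neq 0$ then $v$ and $w$ share a bag, so the nodes that forget them lie on a common path to the root. Assign the corresponding factor of $E$ to whichever of $v,w$ is forgotten lower down, and let $E_v$ be the product of the factors assigned to $v$. If $v$ is forgotten at a node with child $\sigma$, then $E_v$ involves only generators indexed by $B_\sigma$. Hence $G_\tau=\prod_{v \in V_\tau}E_v$ involves only generators indexed by $V_\tau \cup B_\tau$.

Define $\Pi_\tau$ to be the identity at a leaf, $\Pi_\sigma$ at an introduce node, $\rho_v\Pi_\sigma$ at a forget node, and $\Pi_\sigma\Pi_{\sigma'}$ at a join node. Then $u_\tau=\Pi_\tau(G_\tau)$ involves only generators indexed by $B_\tau$, so it lies in a free module of rank at most $4^{k+1}$. At the root it equals $\pm\det\Gamma[P,C]$.

It remains to see that the vectors $u_\tau$ come from a network. We have $u_\tau=1$ at a leaf and $u_\tau=u_\sigma$ at an introduce node. At a forget node, \eqref{e-pull} gives $u_\tau=\rho_v(u_\sigma E_v)$. At a join node, \eqref{e-pull} and the centrality of $G_\sigma$ give
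\[ u_\tau = \Pi_\sigma\Pi_{\sigma'}(G_{\sigma'}G_\sigma)
= \Pi_\sigma(u_{\sigma'}G_\sigma)
= \Pi_\sigma(G_\sigma u_{\sigma'}) = u_\sigma u_{\sigma'}. \]
These maps are linear or bilinear with bounded coefficients, and each can be written down in constant time. Only the map that forgets $v$ depends on $P$ and $C$, and it depends only on whether $v \in P$ and whether $v \in C$.
\end{proof}

\subsection{Metatheorems on networks}

We now suppose that the input includes costs $c_v \co \Sigma \to \Q$ for $v \in V$. The \emph{cost} of a full or partial assignment $\alpha$ is $\sum_v c_v(\alpha(v))$, summed over its domain. The next lemma is the rank-based method of \cite{bckn15}, in the form that we need.

\begin{construction} \label{const-lists}
Let $F \co \Sigma^V \to \Z$. A \emph{signature} of length $m$ for $F$ is a family of maps $s_\tau \co \Sigma^{V_\tau} \to \Z^m$ such that, for each $\tau$ and each $\gamma \co V \setminus V_\tau \to \Sigma$, the value $F(\alpha\cup\gamma)$ is a linear function of $s_\tau(\alpha)$.

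Given a signature, we build lists $\Lambda_\tau \subseteq \Sigma^{V_\tau}$ from the leaves upwards. The \emph{candidates} at $\tau$ are the assignments whose restriction to $V_\sigma$ lies in $\Lambda_\sigma$ for each child $\sigma$. We scan them in order of increasing cost, and keep a candidate if its signature is outside the rational span of the signatures already kept.
\end{construction}

Each list has at most $m$ members, so each node has at most $\max(m^2,m|\Sigma|)$ candidates.

\begin{lemma} \label{l-lists}
If $F$ is not identically zero, then the list at the root contains a cheapest assignment $A$ with $F(A) \neq 0$.
\end{lemma}

\begin{proof}
We prove the following by induction on $\tau$: if $F(\alpha\cup\gamma)\neq0$, then some $\alpha' \in \Lambda_\tau$ costs no more than $\alpha$ and has $F(\alpha'\cup\gamma)\neq0$. At the root this is the lemma.

Apply the inductive hypothesis to each child $\sigma$ in turn, holding the current assignment outside $V_\sigma$ fixed. This turns $\alpha$ into a candidate $\alpha''$ of no greater cost with $F(\alpha''\cup\gamma)\neq0$. By construction, $s_\tau(\alpha'')$ is a linear combination of signatures of members $\alpha'$ of $\Lambda_\tau$ that cost no more than $\alpha''$. The non-zero number $F(\alpha''\cup\gamma)$ is the same combination of the numbers $F(\alpha'\cup\gamma)$, so one of these is non-zero.
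\end{proof}

\begin{theorem} \label{t-networks}
Let $f$ be a tame function.
\begin{enumerate}
\item \label{n-sum} Given weights $w_v \co \Sigma \to R$ in a commutative ring, we can compute the sum $\sum_A f(A)\prod_v w_v(A(v))$ in time $O(N)$ under the uniform cost measure.
\item \label{n-opt} We can find a cheapest $A$ with $f(A)\neq0$, or report that there is none, in time $O(N)$ under the uniform cost measure.
\item \label{n-all} If $f=f(A,S)$, then in polynomial time we can find a cheapest $A$ for which $f(A,\{x\})\neq0$ for \emph{every} $x \in V$, or report that there is none.
\end{enumerate}
\end{theorem}

\begin{proof}
For (\ref{n-sum}), evaluate the network over $R$, using $\sum_a w_v(a)M_{v,a}$ at the node that forgets $v$.

For (\ref{n-opt}), equation \eqref{e-linear} says that the maps $u_\tau$ form a signature of bounded length $D$. We run Construction~\ref{const-lists}, storing each candidate as its vector, its cost, its new letter if any, and pointers into the lists of the children. Each node takes a bounded number of operations. Lemma~\ref{l-lists} gives an optimal assignment at the root, which we recover by following the pointers.

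For (\ref{n-all}), we construct a signature of polynomial length for
\[ F(A)=\prod_{x \in V} f(A,\{x\}). \]
Fix $\tau$, and let $n=|V_\tau|$. For $\alpha \co V_\tau \to \Sigma$, put $u=u_\tau(\alpha,\emptyset)$, and put $u^x=u_\tau(\alpha,\{x\})$ for $x \in V_\tau$. For $\gamma \co V\setminus V_\tau \to \Sigma$, let $\ell$ be the functional that \eqref{e-linear} associates with $(\gamma,\emptyset)$, and for $y \notin V_\tau$ let $\ell^y$ be the functional associated with $(\gamma,\{y\})$. Then
\begin{equation} \label{e-split}
F(\alpha\cup\gamma) = \prod_{x \in V_\tau}\ell(u^x) \cdot \prod_{y \notin V_\tau}\ell^y(u).
\end{equation}
The point is that the first product involves only one functional, and the second involves only one vector.

Consider the homogeneous polynomial
\[ p_\alpha(z_1,\ldots,z_D)=\prod_{x \in V_\tau}(z_1u^x_1+\cdots+z_Du^x_D) \]
of degree $n$. The first product in \eqref{e-split} is $p_\alpha$ evaluated at the coordinates of $\ell$. For fixed $\gamma$ it is therefore linear in the coefficient vector of $p_\alpha$. For fixed $\gamma$ the second product is a homogeneous polynomial of degree $N-n$ in $u$. It is therefore linear in the vector $\nu(u)$ of all monomials of degree $N-n$ in $u_1,\ldots,u_D$. It follows that
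\[ s_\tau(\alpha) = p_\alpha \otimes \nu(u) \]
is a signature for $F$, and after padding with zeros it has length $(N+1)^{2D}$.

The entries of $u$ and $u^x$ have $O(N)$ bits. So the entries of $s_\tau(\alpha)$ have $O(N^2)$ bits, and they can be computed from $\alpha$ in polynomial time. Construction~\ref{const-lists} now runs in polynomial time by Gaussian elimination, and Lemma~\ref{l-lists} completes the proof.
\end{proof}

\section{Triangulations} \label{s-meta}

Here we define the extended logic and prove the main result, Theorem~\ref{t-main}.

\subsection{Homological MSO logic}

We add to the structure of a triangulation a unary relation for the reversed faces. We also allow a fixed number of \emph{marks}, which are further unary relations supplied with the input.

\begin{defn}
A \emph{term} is an MSO formula with a distinguished free face variable $z$. Once its other free variables have values, it denotes the smallest subcomplex that contains each face $z$ satisfying the formula. A \emph{Betti bound} is an expression
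\[ \beta_i(X,Y) \leq b, \]
where $X,Y$ are terms and $i,b \geq 0$ are fixed integers.

A \emph{homological formula} is built from MSO formulae and Betti bounds using $\wedge$, $\vee$, and quantifiers over faces and sets of faces. It is \emph{existential} if all of these outer quantifiers are existential. It has \emph{Ackermann type} if it has the form $\exists\cdots\exists\,\forall x\,\psi$, where $x$ is a single face variable and $\psi$ is existential.
\end{defn}

The last name refers to the classical prefix $\exists^*\forall\exists^*$. Note that negations and quantifiers inside the terms and the MSO constituents are unrestricted. In particular, every MSO formula is an existential homological formula.

\begin{example}
Let $\tri$ be connected, and let the term $Y_A$ denote the graph formed by a set of edges $A$. The existential formula
\[ (\text{$Y_A$ is connected with maximum degree $\leq 3$}) \ \wedge\ \beta_1(\tri,Y_A)\leq0 \]
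describes the connected subcubic subgraphs whose cycles span $H_1(\tri;\Q)$.
\end{example}

\begin{defn}
In both kinds of problem below, the terms may depend on the free set variables $A=(A_1,\ldots,A_t)$, and $W^+,W^\times$ are as in \eqref{e-weights}.
\begin{itemize}
\item A \emph{homological extremum problem} consists of a homological formula $\phi(A)$ and finitely many expressions $\beta_{i_j}(X_j,Y_j)$. The input is a marked triangulation with rational weights $w_1,\ldots,w_t$ and rational coefficients $\lambda_j \geq 0$. We must find a solution of $\phi$ that minimises
\[ W^+(A) + \sum_j \lambda_j\,\beta_{i_j}(X_j,Y_j), \]
or report that $\phi$ has no solution.

\item A \emph{homological evaluation problem} consists of an MSO formula $\phi(A)$ and finitely many factors $\Phi_j(A)$, each of the form $\tor_i(X,Y)$ or $\det(z_jI+L_i(X,Y))$. The input is a marked triangulation, with weights $w_1,\ldots,w_t$ and elements $z_j$ in a commutative ring $R$. We must compute
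\[ \sum_{\tri\models\phi(A)} W(A)\prod_j\Phi_j(A), \]
where $W$ is either $W^+$ or $W^\times$.
\end{itemize}
\end{defn}

\subsection{Metatheorems with homology}

Let $V$ be the set of faces of $\tri$, so that $N \leq 2^{d+1}|\tri|$. We define a symmetric matrix $\Gamma$ by setting $\Gamma_{fg}=\Gamma_{gf}=[f:g]$ whenever $f,g$ are non-reversed and $\dim f=\dim g+1$. All other entries are zero. The first lemma places us in the setting of Section~\ref{s-networks}; its decomposition is the one that Burton and Downey use for the Hasse diagram.

\begin{lemma} \label{l-width}
For fixed $d$, the structure of $\tri$ and the non-zero entries of $\Gamma$ can be computed in time $O(|\tri|)$. Their graph has treewidth less than $2^{d+1}(\tw(\dual(\tri))+1)$.
\end{lemma}

\begin{proof}
Form a graph whose nodes are the sequences of distinct vertices of individual simplices, and whose arcs are given by the gluings. It has size $O(|\tri|)$, and its components determine the faces, the relations and the numbers $[f:g]$.

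Take a tree decomposition of $\dual(\tri)$, and in each bag replace every simplex by all of its faces. Two faces that are adjacent in our graph lie in a common simplex, and hence in a common bag. All identifications arise from facet gluings, so the simplices containing a given face induce a connected subgraph of $\dual(\tri)$. The bags containing that face therefore form a subtree.
\end{proof}

For the rest of this section the dual treewidth is bounded, and we fix a nice tree decomposition using Theorem~\ref{t-decomp}. Each face has boundedly many subfaces, so the restriction of the data to a bag can be found in constant time. We represent a face variable by a set variable, and multiply all functions by the tame indicator that this set is a singleton.

\begin{lemma} \label{l-laplace}
Fix $i$ and terms $X,Y$ with free variables $A$. Then $\tor_i(X,Y)$ is a tame function of $A$. Moreover, there is a non-negative tame function $h(A,Z)$ for which
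\[ \beta_i(X,Y)=\min\{|Z| : h(A,Z)\neq0\}
\quad\text{and}\quad
\det(zI+L_i(X,Y))=\sum_{Z \subseteq V} z^{|Z|}h(A,Z). \]
\end{lemma}

\begin{proof}
The sets $O$ and $O_i$ of Section~\ref{s-homology} are MSO-definable from $A$. By Lemmata~\ref{l-closure}--\ref{l-minor}, both of the following functions are tame:
\begin{align*}
\tor_i(X,Y) &= \sum_{P,C}\,[P=O_{i-1} \wedge C=O_i]\ \mu(P,C), \\
h(A,Z) &:= \sum_{P,C}\,[Z\subseteq O_i \wedge C=O_i\setminus Z \wedge P\subseteq O]\ \mu(P,C).
\end{align*}

The matrix $M=\Gamma[O,O_i]$ consists of $\partial_i$, $\partial_{i+1}^T$ and some zero rows, stacked vertically. Hence $M^TM=L_i(X,Y)$. The kernel of $M$ over $\Q$ is the orthogonal complement of the image of $\partial_{i+1}$ within the kernel of $\partial_i$, and so it has dimension $\beta_i(X,Y)$.

Let $Z \subseteq O_i$. As $h(A,Z)$ is a sum of squares, it is non-zero exactly when the columns of $M$ outside $Z$ are linearly independent. The least size of such a set $Z$ is the nullity of $M$, which gives the first identity. By the Cauchy--Binet formula, $h(A,Z)$ is the principal minor of $M^TM$ on $O_i\setminus Z$. The second identity is then the expansion of $\det(zI+M^TM)$ in principal minors.
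\end{proof}

\begin{lemma} \label{l-support}
For each existential homological formula $\phi(A)$ there is a non-negative tame function $f_\phi$ such that $f_\phi(A)\neq0$ if and only if $\tri\models\phi(A)$.
\end{lemma}

\begin{proof}
For an MSO formula take $[\phi]$. For a Betti bound take $\sum_Z[\,|Z|\leq b\,]\,h(A,Z)$, with $h$ as in Lemma~\ref{l-laplace}; the condition $|Z|\leq b$ is MSO because $b$ is fixed. Then use products for $\wedge$, sums for $\vee$, and summation over the quantified variable for $\exists$. Nothing cancels, since all values are non-negative, and tameness follows from Lemma~\ref{l-closure}.
\end{proof}

\begin{theorem} \label{t-main}
Fix $d$ and $k$. On marked $d$-dimensional triangulations $\tri$ of dual treewidth at most $k$:
\begin{enumerate}
\item \label{m-dec} each existential homological sentence can be tested in time $O(|\tri|)$;
\item \label{m-opt} each homological extremum problem with an existential formula can be solved in time $O(|\tri|)$;
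\item \label{m-eval} each homological evaluation problem can be solved in time $O(|\tri|)$;
\item \label{m-all} each sentence of Ackermann type can be tested, and each homological extremum problem with a formula of Ackermann type can be solved, in polynomial time.
\end{enumerate}
The linear bounds use the uniform cost measure. In bit operations, parts (\ref{m-dec}) and (\ref{m-opt}) take polynomial time with an exponent independent of $d$, $k$ and the problem, and part (\ref{m-all}) takes polynomial time with an exponent that may depend on them.
\end{theorem}

\begin{proof}
Testing a sentence is an extremum problem with no free variables, so (\ref{m-dec}) follows from (\ref{m-opt}).

For (\ref{m-opt}), let $h_j$ be the function that Lemma~\ref{l-laplace} gives for $\beta_{i_j}(X_j,Y_j)$. Apply Theorem~\ref{t-networks}(\ref{n-opt}) to the tame function
\[ f_\phi(A)\prod_j h_j(A,Z_j), \quad\text{with cost}\quad W^+(A)+\sum_j\lambda_j|Z_j|. \]
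This function is non-zero for some choice of the sets $Z_j$ exactly when $A$ is a solution of $\phi$. As $\lambda_j\geq0$, the cheapest such choice has cost equal to the objective at $A$.

For (\ref{m-eval}), multiply $[\phi]$ by the torsion factors, and by one function $h_j(A,Z_j)$ for each Laplacian factor. Apply Theorem~\ref{t-networks}(\ref{n-sum}), where a face $f$ contributes a factor $w_l(f)$ for each $A_l$ containing it, and a factor $z_j$ for each $Z_j$ containing it. By Lemma~\ref{l-laplace} this solves the problem for $W^\times$. For $W^+$, work in $R[\varepsilon]/(\varepsilon^2)$, replace $w_l(f)$ by $1+\varepsilon w_l(f)$, and take the coefficient of $\varepsilon$.

For (\ref{m-all}), write the formula as $\exists B\,\forall x\,\psi(A,B,x)$, where $B$ is a tuple of variables. Treat $B$ as free with cost zero. Now apply Theorem~\ref{t-networks}(\ref{n-all}) to $f_\psi(A,B,S)\prod_jh_j(A,Z_j)$, with the same cost as in (\ref{m-opt}).

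Finally, the algorithm for (\ref{m-opt}) only adds and compares costs, and performs linear algebra in bounded dimension on integers with $O(N)$ bits. This gives the claim about bit operations.
\end{proof}

All constants above are computable from $d$, $k$ and the problem. Theorem~\ref{t-bd} is the case of parts (\ref{m-dec})--(\ref{m-eval}) in which no homology appears. For an MSO sentence, every vector that arises is then a basis vector, so the uniform cost measure is not needed.

\section{Sharpness} \label{s-sharp}

We show first that Theorem~\ref{t-main} covers strictly more than Theorem~\ref{t-bd}, and then that its restrictions cannot be lifted under the usual complexity assumptions.

\subsection{Expressive power}

\begin{theorem} \label{t-strict}
On closed 3-manifold triangulations of dual treewidth one, no MSO sentence is equivalent to $\beta_1(\tri)\leq0$, and no restricted MSO extremum problem has optimal value $\beta_1(\tri)$.
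\end{theorem}

\begin{proof}
For $n\geq1$, let $S_n$ be the layered solid torus with $n$ tetrahedra whose meridian meets the three boundary edges $1$, $n+1$ and $n+2$ times \cite{jaco06}. Apart from loops and parallel arcs, its dual graph is a path. Its boundary is a one-vertex torus formed by two triangles of the last tetrahedron.

Identify each boundary with one fixed labelled two-triangle torus, and name its six faces. Let $\tri_{m,n}$ be the result of gluing $S_m$ to $S_n$ along this torus. It is a closed 3-manifold triangulation of dual treewidth one, and its first homology is the quotient of $\Z^2$ by the two meridians. These have the same slope only if $m=n$. Hence $\beta_1(\tri_{m,n})$ is $1$ if $m=n$, and $0$ otherwise.

For any $q$ there are $m \neq n$ for which $S_m$ and $S_n$ have the same $q$-type. By Theorem~\ref{t-types}, so do $\tri_{m,m}$ and $\tri_{m,n}$. This proves the first claim.

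Now suppose that a restricted MSO extremum problem has optimal value $\beta_1$. Split each assignment on $\tri_{m,n}$ into its part on $S_m$ and its part on the remaining faces of $S_n$. The objective is additive over the two parts. By Theorem~\ref{t-types}, feasibility depends only on the pair $s$ of $q$-types of the two solid tori with their assignments. Therefore
\[ \beta_1(\tri_{m,n})=\min_s\,\bigl(a_s(m)+b_s(n)\bigr), \]
where $s$ ranges over a fixed finite set, and $a_s,b_s$ take values in $\Q\cup\{\infty\}$. Colour each pair $m<n$ by some $s$ that attains the minimum value $0$. Ramsey's theorem gives $l<m<n$ whose three pairs have the same colour $s$. Then
\[ a_s(m)+b_s(m)=\bigl(a_s(l)+b_s(m)\bigr)+\bigl(a_s(m)+b_s(n)\bigr)-\bigl(a_s(l)+b_s(n)\bigr)=0, \]
which contradicts $\beta_1(\tri_{m,m})=1$.
\end{proof}

\subsection{Hardness}

As in Hlin\v{e}n\'y's work on matroids \cite{hlineny07}, the source of hardness is that integer arithmetic needs very little width. We begin by realising this arithmetic inside a triangulation.

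\begin{defn}
An \emph{addition system} is a sequence of formal equations $u+v=w$, in which the variables need not be distinct. A variable is \emph{live} from the first equation that contains it to the last. The \emph{width} is the greatest number of variables live at one equation. The \emph{complex} of the system has one vertex, a directed loop for each variable, and a triangle for each equation $u+v=w$, whose edges $01$, $12$ and $02$ are $u$, $v$ and $w$.
\end{defn}

\begin{lemma} \label{l-realise}
Fix $d\geq3$. Given an addition system of width $\omega$, in polynomial time we can build a valid $d$-dimensional triangulation of dual treewidth at most $\omega+5$ that contains the complex of the system as a subcomplex.
\end{lemma}

\begin{proof}
Take a new variable $o$. For each old variable $x$, insert the equation $x+x=o$ just after the first equation that contains $x$. The width is now at most $\omega+1$.

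Suppose first that $d=3$. For each equation take a \emph{lower} and an \emph{upper} tetrahedron, glued by the identity along their facets $012$. Each occurrence of a variable corresponds to an edge $ab$ of such a triangle, and so has a lower facet $ab3$ and an upper facet $ab3$. List the occurrences of each variable in order. Glue the upper facet of each occurrence to the lower facet of the next, preserving the order of the vertex labels.

No facet is used twice. All gluings preserve order, so the triangulation is valid. The triangles $012$ of different equations remain distinct, and two of their edges are identified exactly when they carry the same variable. The triangle for $x+x=o$ identifies both ends of $x$ with both ends of $o$, so all of these edges are loops at one vertex. The triangles of the original equations therefore generate the required subcomplex.

Order the tetrahedra by equation, with the lower before the upper. A gap in this order is crossed by at most four arcs of the dual graph that lie within a single equation, and by at most one further arc for each live variable. So the cutwidth, and hence the treewidth, is at most $\omega+5$.

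For $d>3$, add vertices $4,\ldots,d$ to each simplex and to each glued facet, and extend the gluings by the identity. This changes neither the dual graph nor the identifications between the old faces.
\end{proof}

\begin{construction} \label{const-program}
A \emph{program} is an addition system built as follows. We start with a variable $g$, and possibly a second variable $g'$. Each further variable is introduced in one of two ways.
\begin{itemize}
\item An \emph{instruction} introduces $x$ by one of the equations $x+x=x$, $u+v=x$ or $x+v=u$, where $u,v$ are earlier variables. This gives $x$ the value $0$, $u+v$ or $u-v$ respectively.
\item A \emph{switch} $s$ is introduced by an \emph{off} equation $s+s=s$ and an \emph{on} equation $s+x=g$, where an instruction has just given $x$ the value $0$.
\end{itemize}
We apply Lemma~\ref{l-realise}, and use marks to record the roles of the edges and triangles. For a set of faces $A$, let $X(A)$ be the subcomplex generated by all variables of the program, all instruction triangles, the on triangles of the switches in $A$, and the off triangles of the other switches.
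\end{construction}

Each on or off triangle contains exactly one switch, so $X(A)$ is given by a fixed term. Each triangle of $X(A)$ expresses one new variable in terms of earlier ones. Hence $H_1(X(A);\Z)$ is free on the starting variables, and each variable represents its value, where a switch has value $g$ if it lies in $A$ and $0$ otherwise. For a non-empty union $Y$ of these loops, $H_1(X(A),Y;\Z)$ is the quotient of this free group by their values.

By repeated doubling, we can add an integer multiple $a\cdot u$ to a running total using $O(\log(|a|+2))$ instructions and $O(1)$ additional live variables.

\begin{theorem} \label{t-hard}
For each $d\geq3$ there is a constant $k_0$ such that the following hold on valid marked $d$-dimensional triangulations, for suitable fixed terms $X,Y$ and formulae $\psi$. Here each $\psi$ is built from MSO formulae and one Betti bound using $\wedge$ and $\vee$.
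\begin{enumerate}
\item \label{h-set} For dual treewidth $\leq k_0$, testing $\forall A\ \beta_1(X,Y)\leq0$ is coNP-hard. Hence it is NP-hard to test $\exists A\ \beta_1(X,Y)\geq1$, or to minimise $-\beta_1(X,Y)$. Counting the sets $A$ with $\beta_1(X,Y)\leq0$ is \#P-hard.
\item \label{h-int} For dual treewidth $\leq k_0$, testing $\exists A\ H_1(X,Y;\Z)=0$ is NP-hard.
\item \label{h-two} For dual treewidth $\leq k_0$, testing $\exists A\,\forall x\,\forall y\,\psi$ is NP-hard.
\item \label{h-one} Testing $\exists A\,\forall x\,\psi$ is W[1]-hard when parameterised by dual treewidth.
\end{enumerate}
\end{theorem}

\begin{proof}
(\ref{h-set}) Take an instance of \textsc{subset sum} with integers $a_1,\ldots,a_n$ and target $b$. Write a program that introduces switches $s_1,\ldots,s_n$ one at a time, and accumulates a variable $e$ of value $\sum_j a_js_j-bg$. It has polynomial length and bounded width. Let $X=X(A)$, and let $Y$ be the marked loop $e$. Then
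\[ H_1(X,Y;\Z)=\Z/\delta\Z, \quad\text{where}\quad \delta=\sum_{s_j\in A}a_j-b. \]
So $\beta_1(X,Y)$ is $1$ if $A$ selects a solution, and $0$ otherwise. If the instance has $m$ solutions and the triangulation has $N$ faces, then exactly $2^{N-n}(2^n-m)$ sets $A$ satisfy the bound. All of the claims follow, since \textsc{subset sum} is NP-hard and counting its solutions is \#P-hard.

(\ref{h-int}) Extend the same program so that the marked loop has value $(3\delta+1)g$. The group $\Z/(3\delta+1)\Z$ is trivial exactly when $\delta=0$.

(\ref{h-two}) Take an instance of \textsc{3-sat}. We write a program with starting variables $g,g'$ and no switches, which treats the clauses one at a time. For each occurrence of the $j$th boolean variable it computes a new variable of value $g'+jg$, marked as positive or negative according to the literal. After computing the three variables $e_1,e_2,e_3$ of a clause, we insert the equation $e_1+e_2=e_3$. Its triangle is marked as a clause, and is left out of $X$. The width is bounded.

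For two occurrences $x$ and $y$, we have $\beta_1(X,x\cup y)=0$ exactly when their values span $H_1(X;\Q)=\Q^2$. This happens exactly when they come from different boolean variables. Let $\psi$ state that every clause triangle has an edge in $A$, and that at least one of the following holds: $x$ is not a positive occurrence in $A$; $y$ is not a negative occurrence in $A$; or $\beta_1(X,x\cup y)\leq0$. Then $\exists A\,\forall x\,\forall y\,\psi$ says that we can choose a literal from every clause without a contradiction.

(\ref{h-one}) We reduce from the W[1]-hard problem of finding a clique of size $r$ in a graph. After adding isolated nodes, the nodes are $0,\ldots,n-1$, where $n$ is a power of two. Using $\log_2n$ switches for each, compute variables $p_1,\ldots,p_r$ that range independently over $0,g,\ldots,(n-1)g$. Then, for each $i<j$ and each ordered pair $(a,b)$ of equal or non-adjacent nodes, compute a marked \emph{test} variable of value
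\[ p_i+np_j-(a+nb)g. \]
This is zero exactly when $p_i=ag$ and $p_j=bg$. So $A$ selects a clique if and only if all tests are non-zero. Let $\psi$ state that $x$ is not a test or $\beta_1(X(A),x)\leq0$. The program has polynomial length and width $r+O(1)$, so this is a parameterised reduction.
\end{proof}

Together, Theorems~\ref{t-main} and \ref{t-hard} settle every quantifier prefix.

\begin{corollary} \label{c-prefix}
Fix $d\geq3$ and a string $Q$ of quantifiers over faces and sets of faces. Consider the sentences $Q\psi$ on marked $d$-dimensional triangulations, where $\psi$ is built from MSO formulae and Betti bounds using $\wedge$ and $\vee$. Let $Q'$ be obtained from $Q$ by deleting its longest initial string of face quantifiers.
\begin{itemize}
\item If $Q'$ has no universal quantifier, then each such sentence is fixed-parameter tractable in the dual treewidth.
\item If $Q'$ has exactly one universal quantifier, and this binds a face, then each such sentence can be tested in polynomial time for bounded dual treewidth, and some such sentence is W[1]-hard.
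\item Otherwise, some such sentence is NP-hard or coNP-hard for constant dual treewidth.
\end{itemize}
\end{corollary}

\begin{proof}
For the algorithms, try all values of the deleted variables, supply them as marks, and apply part (\ref{m-dec}) or (\ref{m-all}) of Theorem~\ref{t-main}. For hardness, note that $Q'$ is empty or begins with a set quantifier. In the second case it contains $\exists A\,\forall x$ as a subsequence, and in the third it contains $\forall A$ or $\exists A\,\forall x\,\forall y$. Apply Theorem~\ref{t-hard}, leaving all other variables unused.
\end{proof}

\section{Applications} \label{s-app}

In each application the dimensions are fixed, and linear time refers to the uniform cost measure.

\subsection{Hypersurfaces of least Betti number}

A four-dimensional counterpart of finding a surface of least genus in a homology class is to find a 3-manifold of least first Betti number. We consider the version in which the 3-manifold must lie in the 3-skeleton. For the related problem of finding surfaces as subcomplexes, see \cite{bbnv22}.

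\begin{problem}
The input to \textsc{least hypersurface} is a 4-dimensional triangulation $\tri$ that is a simplicial complex, with a marked 3-cycle $S$ modulo~2. Consider the subcomplexes $M$ that are closed connected 3-manifolds homologous to $S$ modulo~2. The output is one that minimises $\beta_1(M)$ and, subject to this, has the fewest tetrahedra, or else a report that there is none.
\end{problem}

\begin{theorem}
For bounded dual treewidth, \textsc{least hypersurface} can be solved in time $O(|\tri|)$. In particular, within this time we can decide whether some subcomplex representing $S$ is a rational homology 3-sphere.
\end{theorem}

\begin{proof}
Let $M$ be generated by a non-empty set $A$ of tetrahedra. It is a closed connected 3-manifold exactly when the following conditions hold:
\begin{itemize}
\item each triangle of $M$ lies in exactly two tetrahedra of $A$;
\item $M$ is connected, as are the links in $M$ of its edges and vertices;
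\item each simple closed edge path in a vertex link bounds a set of triangles in that link.
\end{itemize}
Indeed, the first two conditions make each vertex link a closed connected surface, and the third makes it a sphere. The faces of a link correspond to the faces of $M$ that properly contain the given face, so these conditions are MSO. So is the condition that $A$ and $S$ differ by the boundary of a set of 4-simplices, since each tetrahedron lies in at most two of these.

Apply Theorem~\ref{t-main}(\ref{m-opt}) to the objective $|A|+(N+1)\beta_1(M)$, where $N$ is the number of faces. For the last claim, a closed connected 3-manifold is a rational homology sphere exactly when $\beta_1=0$.
\end{proof}

\subsection{Simplicial spanning trees}

Let $2\leq i\leq d$, and let $\tri$ be valid with $\beta_{i-1}(\tri)=0$. For a set $A$ of $i$-faces, let $X_A$ be the union of $A$ with the $(i-1)$-skeleton. We call $A$ a \emph{spanning tree} if $\beta_i(X_A)=\beta_{i-1}(X_A)=0$ \cite{dkm09,kalai83}. The natural random spanning tree takes the value $A$ with probability proportional to $|H_{i-1}(X_A;\Z)|^2$ \cite{lyons09}. Without side constraints, spanning trees can be optimised greedily and counted with these weights by a determinant. We can impose any MSO constraint.

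\begin{theorem}
Fix an MSO formula $\phi(A)$. For bounded dual treewidth, in time $O(|\tri|)$ we can find a spanning tree of least weight among those satisfying $\phi$, for given rational weights on the $i$-faces. Within the same time we can compute the exact probability that the random spanning tree satisfies $\phi$.
\end{theorem}

\begin{proof}
The first claim is an instance of Theorem~\ref{t-main}(\ref{m-opt}).

For the second, use the same result to find a largest set $B$ of $(i-1)$-faces whose union $Y$ with the $(i-2)$-skeleton has $\beta_{i-1}(Y)=0$, and mark it. Then $B$ is a column basis of the boundary matrix $\partial_{i-1}$ of $\tri$. Deleting the coordinates in $B$ therefore maps the lattice of integral $(i-1)$-cycles injectively onto a sublattice of some finite index $\kappa$ in the remaining coordinates. Consequently $\tor_i(X_A,Y)$ equals $\kappa^2|H_{i-1}(X_A;\Z)|^2$ if $A$ is a spanning tree, and $0$ otherwise.

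By Theorem~\ref{t-main}(\ref{m-eval}) we can sum this quantity over the sets of $i$-faces that satisfy $\phi$, and also over all sets of $i$-faces. The ratio of the two sums is the required probability.
\end{proof}

\subsection{Cohen--Macaulay subcomplexes}

Our last application uses the universal quantifier. By Reisner's criterion \cite{reisner76}, a pure $m$-dimensional simplicial complex is \emph{Cohen--Macaulay} over $\Q$ if and only if the complex itself and the link of each face have no reduced rational homology below their top dimensions.

\begin{theorem}
Fix $m\geq1$ and an MSO formula $\phi(A)$. Let $\tri$ be a triangulation of bounded dual treewidth that is a simplicial complex, with rational weights on its $m$-faces. Among the non-empty sets $A$ of $m$-faces that satisfy $\phi$ and generate a Cohen--Macaulay complex over $\Q$, we can find one of least or greatest weight, or report that there is none, in polynomial time.
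\end{theorem}

\begin{proof}
Let $X$ be the complex generated by $A$, and let $X-x$ consist of the faces of $X$ that do not contain $x$. For $x \in X$, the group $H_j(X,X-x;\Q)$ is the reduced homology of the link of $x$ in degree $j-\dim x-1$. For $x \notin X$ it vanishes. So $X$ is Cohen--Macaulay exactly when
\[ \forall x\ \Bigl(\beta_0(X)\leq1 \ \wedge \bigwedge_{0<j<m}\beta_j(X)\leq0
\ \wedge \bigwedge_{0\leq j<m}\beta_j(X,X-x)\leq0\Bigr). \]
After adding the MSO conditions on $A$ inside the brackets, this is a formula of Ackermann type, and Theorem~\ref{t-main}(\ref{m-all}) applies.
\end{proof}

\end{document}
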